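\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\A}{\mathbf A}
\newcommand{\M}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\G}{\mathbf G}
\newcommand{\V}{\mathcal V}
\newcommand{\Var}{{\sf V}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\Blk}{\mathrm{Blk}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\Zero}{\mathrm{Zero}}
\newcommand{\In}{\mathrm{In}}

\title{Profiniteness in finitely generated varieties is $\Pi^1_1$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A variety is called standard when all its Boolean topological members are profinite. Nurakunov and Stronkowski proved that one cannot decide whether a finite algebra generates a standard variety.

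We find the exact complexity of this problem. It is $\Pi^1_1$-complete, and remains so in every fixed finite type with an operation of arity at least two, for instance for groupoids. In particular, no arithmetical condition characterizes standardness. First-order axiomatizability of the Boolean core is $\Pi^1_1$-hard, and so is standardness of the universal Horn class generated by a finite partial algebra.

The proof rests on a topology-free criterion for the standardness of a variety generated by a flat algebra. We apply it to flat algebras that test a tree for an infinite branch.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{What we show}

A \emph{Boolean topological algebra} is an algebra whose operations are continuous in a compact, Hausdorff and totally disconnected topology. Profinite algebras, that is, inverse limits of finite algebras, are of this kind. A variety $\V$ is \emph{standard} if it contains no other Boolean topological algebras.

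Nurakunov and Stronkowski \cite[Theorem 1.1]{NS18} proved that no algorithm recognizes the finite algebras generating standard varieties. They gave a reduction from the halting problem, in which the type of the algebra grows with the machine. We show that the problem lies outside the arithmetical hierarchy, even for a single binary operation.

\begin{theorem}\label{thm:main}
Let $\sigma$ be a finite type with a symbol of arity at least two. The set of finite algebras of type $\sigma$ that generate a standard variety is $\Pi^1_1$-complete.
\end{theorem}

Completeness and hardness refer to computable many-one reductions. Theorem \ref{thm:main} is optimal in two respects. The problem stays in $\Pi^1_1$ when the type is a part of the input (Proposition \ref{prop:upper}). And in the remaining types every finitely generated variety is standard (Fact \ref{fact:unary}).

The profinite members of $\V$ form its \emph{Boolean core} $\V_{Bc}$. The core is \emph{first-order axiomatizable} if some set of first-order sentences defines it among all Boolean topological algebras. This weakening of standardness was shown to be undecidable in \cite{NS18} as well. We strengthen that result in the same way.

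\begin{theorem}\label{thm:FO}
Let $\sigma$ be as above. The set of finite algebras of type $\sigma$ that generate a variety with a first-order axiomatizable Boolean core is $\Pi^1_1$-hard.
\end{theorem}

Standardness also makes sense for universal Horn classes, and Clark, Davey, Freese and Jackson raised the following question.

\begin{problem}[{\cite[Problem 9.1]{CDFJ04}}]\label{prob}
Can one decide whether the universal Horn class generated by a given finite algebra is standard?
\end{problem}

We do not solve Problem \ref{prob} for total algebras. We do obtain a negative answer when partial operations are allowed, as they are in natural duality theory and in the original definition of standardness \cite{CDHPT03}.

\begin{theorem}\label{thm:partial}
The set of finite partial algebras of finite type that generate a standard universal Horn class is $\Pi^1_1$-hard.
\end{theorem}

\subsection{How we show it}

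The proof in \cite{NS18} uses Moore's modification \cite{Moo15} of McKenzie's algebra \cite{McK96}. If the machine halts, the variety has finitely determined syntactic congruences (FDSC), and so is standard \cite{CDFJ04}. If it does not, the variety contains an infinite subdirectly irreducible algebra built on a chain of factorizations $b_n=a_n\cdot b_{n+1}$. Its one-point compactification is not profinite \cite[Example 7.7]{CDFJ04}.

This route cannot lead outside the arithmetical hierarchy. Indeed, in a locally finite variety one can test on the finite members whether a given set of terms determines syntactic congruences. Thus having FDSC is an arithmetical property of the generating algebra.

We keep the chain of factorizations and the compactification, but replace FDSC by an exact criterion (Theorem \ref{thm:criterion}). A variety generated by a flat algebra fails to be standard precisely when it contains an infinite subdirectly irreducible flat algebra in which \emph{each nonzero element has only finitely many factorizations}. No uniform bound on these numbers is required, and this is the source of the complexity.

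From a tree $T$ we compute a flat algebra $\A(T)$ whose chains of factorizations spell infinite words over $\{0,1\}$. An infinite run of zeros gives some element infinitely many factorizations. The same happens if the lengths of two consecutive runs break a condition read off from $T$. A word avoiding both defects exists exactly when $T$ has an infinite branch. The construction does not use the algebras of McKenzie and Moore.

Several ideas are borrowed. Flat algebras were brought into this area by McKenzie \cite{McK96}. The flat quotient in the proof of Theorem \ref{thm:criterion}, and Lemma \ref{lem:transfer}, are versions of arguments of Willard \cite{Wil96} and Jackson \cite{Jac08a}. Obtaining $\Sigma^1_1$-hardness from a recurrence condition is familiar from the work of Harel \cite{Har86}. Our passage to groupoids is in the spirit of McKenzie's type reduction \cite{McK84}. Pseudofinite witnesses against first-order axiomatizability go back to the ultraproduct techniques of \cite{CDJP08}.

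\subsection{Why it matters; some history}

Numakura \cite{Num57} showed that Boolean topological semigroups and distributive lattices are profinite. Results of this kind were unified by means of FDSC in \cite{CDFJ04}. For an individual Boolean topological algebra, profiniteness was characterized by Schneider and Zumbr\"agel \cite{SZ17}, and further by Almeida, Goulet-Ouellet and Kl\'ima \cite{AGK23}.

For varieties, Johnstone \cite[VI.2.6]{Joh82} doubted that a simple necessary and sufficient condition exists. Two undecidability theorems support this doubt: Jackson's \cite{Jac08b}, for varieties given by finitely many identities, and that of \cite{NS18}. Still, undecidability is compatible with a satisfactory algebraic characterization, as FDSC is itself undecidable \cite{NS18}. Theorem \ref{thm:main} excludes much more. No condition that quantifies only over terms, identities, natural numbers and finite algebras, with a decidable matrix, can be equivalent to standardness for finitely generated varieties of groupoids.

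\section{Toolbox}

\subsection{Boolean topological algebras}

All types are finite, and $\Var(\A)$ is the variety generated by $\A$. The class of Boolean topological algebras with reducts in $\V$ is denoted by $\V_{Bt}$. Such an algebra is profinite iff its continuous homomorphisms into finite discrete algebras separate points. The varieties of semilattices and of Boolean algebras are standard \cite{Num57,CDFJ04}, and a profinite Boolean algebra is a topological power of the two-element one.

\begin{fact}\label{fact:unary}
If $\A$ is finite and its operations have arity at most one, then $\Var(\A)$ is standard.
\end{fact}

\begin{proof}
The variety has finitely many inequivalent unary terms $t$. For a clopen subset $L$ of a Boolean topological member, the sets $t^{-1}(L)$ therefore generate a finite clopen partition. It is a congruence that saturates $L$.
\end{proof}

An algebra is \emph{pseudofinite in $\V$} if each first-order sentence true in it is true in some finite member of $\V$. Call $\V$ \emph{strongly non-standard} if some member of $\V_{Bt}$ is pseudofinite in $\V$ and is not residually finite. Such a member satisfies every sentence true in $\V_{Bc}$, but is not in $\V_{Bc}$. This gives the following.

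\begin{fact}\label{fact:strong}
If $\V$ is strongly non-standard, then $\V_{Bc}$ is not first-order axiomatizable. In particular, $\V$ is not standard.
\end{fact}

\begin{proposition}\label{prop:upper}
The set of finite algebras $\A$ such that $\Var(\A)$ is standard is $\Pi^1_1$.
\end{proposition}

\begin{proof}
A \emph{code} consists of finite nonempty sets $X_n$, surjections $X_{n+1}\to X_n$, maps $f_n\colon X_{n+1}^k\to X_n$ commuting with these surjections for each $k$-ary symbol $f$, and two points $a,b$ of $\varprojlim X_n$ with $a_0\ne b_0$. A code can be written as a function $\omega\to\omega$. It makes $\varprojlim X_n$ into a Boolean topological algebra $\X'$. We claim that $\Var(\A)$ is not standard iff there is a code such that
\begin{enumerate}
\item $\X'$ satisfies all identities of $\A$, and
\item no continuous homomorphism into a finite algebra separates $a$ and $b$.
\end{enumerate}

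Such a code clearly refutes standardness. Conversely, suppose that two distinct points of $\X\in\Var(\A)_{Bt}$ cannot be separated in this way. Let $X_0$ be a finite clopen partition separating them. By compactness, $X_n$ has a finite clopen refinement $X_{n+1}$ such that each basic operation maps each product of blocks of $X_{n+1}$ into a block of $X_n$. We obtain a code for which $\X'$ is a continuous homomorphic image of $\X$. So (1) and (2) hold.

It remains to see that (1) and (2) are arithmetical in $\A$ and the code. The identities of $\A$ form a decidable set. The $n$-th coordinate of the value of a term of depth at most $d$ depends only on the $(n+d)$-th coordinates of the arguments. So (1) is a computable sequence of finite checks. The kernel of a continuous homomorphism into a finite algebra is pulled back from an equivalence relation on some $X_n$. Whether such a pullback is a congruence is a finite check on the maps $f_n$. So (2) is a computable sequence of finite checks too.
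\end{proof}

\subsection{Trees and programs}

A \emph{tree} is a set of finite sequences of natural numbers closed under initial segments. It is \emph{well-founded} if it has no infinite branch. By Kleene's normal form theorem \cite[Chapter 16]{Rog67}, there is a uniformly decidable sequence of trees $T_i$ for which $\{i\mid T_i\text{ is well-founded}\}$ is $\Pi^1_1$-complete. From now on $T=T_i$, and all constructions are effective in $i$.

Number the finite sequences computably and bijectively by the positive even integers. A pair $(m,m')$ of positive integers is \emph{admissible} if one of the following holds:
\begin{itemize}
\item $m$ and $m'$ are even, and the sequence numbered $m'$ lies in $T$ and extends the sequence numbered $m$ by one term;
\item $m'$ is odd, and either $m$ is even or $m'<m$.
\end{itemize}
A sequence is admissible if all its consecutive pairs are. After an odd term an admissible sequence strictly decreases. Hence \emph{an infinite admissible sequence exists iff $T$ is not well-founded}. Such a sequence consists of distinct even numbers. The odd numbers will serve only to produce a pseudofinite witness.

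A \emph{program} is a finite set of \emph{rules} $H\leftarrow P,Q$. Here $H,P,Q$ are expressions $R(x_1,\dots,x_k)$, with $R$ a predicate and $x_j$ variables, and each variable of $H$ occurs in $P$ or $Q$. We write $H\leftarrow P$ for $H\leftarrow P,P$. A \emph{fact over} a set $U$ is an expression $R(u_1,\dots,u_k)$ with $u_j\in U$. A rule $\rho$ defines a partial binary operation on facts: $\rho(a,b)=c$ iff $c\leftarrow a,b$ is a substitution instance of $\rho$. A fact is \emph{derivable} from a set of facts if it lies in the closure of that set under these operations. Every map $U\to U'$ acts on facts and sends derivations to derivations.

Fix a register machine \cite{Min67} with $k\ge2$ registers and states $q_0,q_1,\dots$ that behaves as follows. Started in $q_0$ on $(m,m+m',0,\dots,0)$, where $m,m'\geq1$, it always stops, and it reaches the final state $q_1$ iff $(m,m')$ is not admissible. The program $\Gamma_T$ has the following rules, where $j\in\{0,1\}$:
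\begin{align*}
\Run(x,x)&\leftarrow S_1(u,x),\\
\Run(x,y')&\leftarrow \Run(x,y),\ S_0(y,y'),\\
\Blk(x,y')&\leftarrow \Run(x,y),\ S_1(y,y'),\\
\Step(z,z,y)&\leftarrow S_j(z,y),\\
\Step(z,y,y')&\leftarrow \Step(z,x,y),\ S_j(y,y'),\\
C_{q_0}(z,x,y,z,\dots,z)&\leftarrow \Blk(z,x),\ \Blk(x,y),\\
\Bad(z)&\leftarrow C_{q_1}(z,\bar x).
\end{align*}
It also has rules for the instructions of the machine. Let $\bar x[i/y]$ be $\bar x=(x_1,\dots,x_k)$ with $x_i$ replaced by $y$. The instruction ``in state $q$, increase register $i$ and go to $q'$'' gives the rule
\[
C_{q'}(z,\bar x[i/y])\leftarrow C_q(z,\bar x),\ \Step(z,x_i,y).
\]
The instruction ``in state $q$, go to $q'$ if register $i$ is zero, and otherwise decrease it and go to $q''$'' gives the rules
\begin{align*}
C_{q'}(z,\bar x[i/z])&\leftarrow C_q(z,\bar x[i/z]),\\
C_{q''}(z,\bar x[i/y])&\leftarrow C_q(z,\bar x),\ \Step(z,y,x_i).
\end{align*}

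A \emph{labelled chain} is a linear order $J$, finite or of type $\omega$ or $\omega+\omega^*$, in which every non-last element $p$ has a label $w_p\in\{0,1\}$. Its \emph{diagram} is the set of facts $S_{w_p}(p,p+1)$. An element $z$ is \emph{faulty} if the labels, read from $z-1$ onwards, begin with $10^{m-1}10^{m'-1}1$ for a pair $(m,m')$ that is not admissible.

\begin{lemma}\label{lem:checker}
If $\Bad(z)$ is derivable in $\Gamma_T$ from the diagram of a labelled chain $J$, then $z$ is faulty. The converse holds when $J=\omega$.
\end{lemma}

\begin{proof}
Induction shows that the derivable facts are as follows. We get $\Run(x,y)$ iff the labels of $x-1,\dots,y-1$ form a word in $10^*$. We get $\Blk(x,y)$ iff they form a word in $10^*1$. We get $\Step(z,y,y')$ iff $y=z+n$ and $y'=y+1$ for some $n\ge0$.

We get $C_q(z,\bar x)$ only if two conditions hold. First, $\Blk(z,z+m)$ and $\Blk(z+m,z+m+m')$ are derivable for some, necessarily unique, $m,m'$. Second, $x_i=z+n_i$ for a configuration $(q,n_1,\dots,n_k)$ of the computation on $(m,m+m',0,\dots,0)$. When $J=\omega$, every step of the computation can be simulated, so these conditions are also sufficient.
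\end{proof}

\section{Flat algebras}

By a \emph{flat algebra} we mean an algebra with a constant $0$ and binary operations, one of which is $\wedge$, such that $0$ is absorbing for all operations, $a\wedge a=a$, and $a\wedge b=0$ for $a\ne b$. Throughout this section $\A$ is a flat algebra.

A \emph{translation} is a composition, possibly empty, of maps $x\mapsto f(x,c)$ and $x\mapsto f(c,x)$, where $f$ is a basic operation. It is given by a term $t(x)$ with exactly one occurrence of $x$; we suppress the other variables. For all such terms $s,t$, the algebra $\A$ satisfies $t(0)\approx 0$ and
\begin{equation}\label{eq:flat}
t(x\wedge y)\le t(x),\qquad t(x\wedge y)\wedge s(x)\approx t(x\wedge y)\wedge s(y).
\end{equation}
Indeed, either $x=y$ or $t(x\wedge y)=0$.

Let $\bS$ be flat. An element $a$ \emph{divides} $c$ if $t(a)=c$ for some translation $t$. We call $\bS$ \emph{rooted} if there is $r\ne0$, a \emph{root}, that is divisible by all nonzero elements. A \emph{factorization} of $c$ is a triple $(f,a,b)$ with $f$ basic and $f(a,b)=c$. We say that $\bS$ has \emph{finite fibres} if every nonzero element has finitely many factorizations.

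\begin{lemma}\label{lem:compact}
Let $\bS$ be a flat algebra with finite fibres. Then $\bS$ admits a compatible Boolean topology. If some $r\neq0$ has infinitely many divisors, then $\bS$ is not residually finite.
\end{lemma}

\begin{proof}
Take the one-point compactification of the discrete space $S-\{0\}$, with $0$ as the added point. The nonzero singletons generate the algebra of clopen sets. The preimage of such a singleton under a basic operation is a finite set of isolated points. So the operations are continuous.

A congruence of finite index identifies two distinct divisors $a,b$ of $r$. If $t(a)=r$, it then identifies $r=t(a\wedge a)$ with $t(a\wedge b)=0$.
\end{proof}

\begin{theorem}\label{thm:criterion}
The variety $\Var(\A)$ is standard iff it contains no infinite rooted flat algebra with finite fibres.
\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{lem:compact}. For sufficiency, let $\X\in\Var(\A)_{Bt}$ and let $a\ne b$ in $X$, say $a\not\le b$. The semilattice $(X,\wedge)$ is profinite, so it has a clopen filter $F$ with $a\in F$ and $b\notin F$. Put
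\[
D=\{x\in X\mid t(x)\in F\text{ for some translation }t\}.
\]
Then $0\notin D$, and translations preserve $X-D$. By \eqref{eq:flat}, $D$ is an up-set, and
\begin{equation}\label{eq:star}
\text{if }x\wedge y\in D,\text{ then }\ s(x)\in F\Leftrightarrow s(y)\in F\ \text{ for all translations }s.
\end{equation}
Let $x\mathrel\theta y$ mean that $x\wedge y\in D$ or $x,y\notin D$.

We check that $\theta$ is a congruence. It is reflexive and symmetric. Suppose that $x\wedge y\in D$ and $s(y\wedge z)\in F$. Applying \eqref{eq:star} to $u\mapsto s(u\wedge z)$ gives $x\wedge z\in D$. As $D$ is an up-set, transitivity follows. Now let $x\mathrel\theta y$ and let $g$ be a translation. If $g(x),g(y)\notin D$, they are related. Otherwise we may assume $s(g(x))\in F$, and then $x\in D$ and $x\wedge y\in D$. Applying \eqref{eq:star} to $u\mapsto s(g(u)\wedge g(x))$ gives $g(y)\wedge g(x)\in D$.

The algebra $\bS=\X/\theta$ is flat, with zero $X-D$. By \eqref{eq:star}, $F$ is a $\theta$-class, and it is a root of $\bS$. If $t(x)\in F$, then \eqref{eq:star} applied to $u\mapsto t(x\wedge u)$ shows that
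\[
x/\theta=\{y\mid t(x\wedge y)\in F\}.
\]
So every nonzero class is clopen. The preimage of a nonzero class under a basic operation is compact, and it is a disjoint union of open sets $C_1\times C_2$, where $C_1,C_2$ are nonzero classes. This union must be finite. Hence $\bS$ has finite fibres.

By assumption, $\bS$ is finite. Then the zero class is clopen too, and $\X\to\bS$ is a continuous homomorphism separating $a$ from $b$.
\end{proof}

The next lemma lets us compute in rooted algebras as if we were in $\A$.

\begin{lemma}\label{lem:transfer}
Let $\bS\in\Var(\A)$ be rooted and flat, and let $u_1,\dots,u_n,v,w$ be terms. If $\A$ satisfies the implication
\[
u_1\ne0\ \&\ \cdots\ \&\ u_n\ne0\ \to\ v=w,
\]
then so does $\bS$.
\end{lemma}

\begin{proof}
Suppose that it fails in $\bS$ under some assignment, say with $v\ne0$. Choose translations $t_i$ and $s$ that send the values of $u_i$ and $v$ to the root $r$. Treating their parameters as new variables, we get an identity of $\A$:
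\[
t_1(u_1)\wedge\dots\wedge t_n(u_n)\wedge s(v)\approx t_1(u_1)\wedge\dots\wedge t_n(u_n)\wedge s(v\wedge w).
\]
In $\bS$ its sides take the values $r$ and $0$, a contradiction.
\end{proof}

\section{Testing a tree}

Let $\Sigma$ be a program and $M$ a set of facts closed under its rules. Then $M^\flat$ denotes the flat algebra on $M\cup\{0\}$ that has, besides $\wedge$ and $0$, one operation for each rule. This operation takes the value $0$ wherever the rule does not apply. Let $\A_\Sigma$ be the finite algebra obtained in this way from the set of all facts over $\{1,2\}$.

\begin{lemma}\label{lem:models}
If $M$ is a set of facts over $U$ closed under $\Sigma$, then $M^\flat\in\Var(\A_\Sigma)$.
\end{lemma}

\begin{proof}
Let $I=\{1,2\}^U$. For $a\in M$ define $\hat a\in A_\Sigma^I$ by $\hat a(\lambda)=\lambda(a)$. Let $N$ be the set of tuples with a zero coordinate. If $\rho(a,b)=c$, then $\rho(\hat a,\hat b)=\hat c$. If $\rho(a,b)$ is undefined, then either a predicate is wrong or two entries that should agree do not. In both cases $\rho(\hat a,\hat b)\in N$, since some $\lambda$ separates any two given elements of $U$. Likewise $\hat a\wedge\hat b\in N$ for $a\ne b$. So $\{\hat a\mid a\in M\}\cup N$ is a subalgebra, and collapsing the absorbing set $N$ to a point gives $M^\flat$.
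\end{proof}

We now extend $\Gamma_T$ to a program $\Sigma_T$. The predicates of $\Gamma_T$, including $S_0$ and $S_1$, are called \emph{auxiliary}. We add three \emph{main} predicates $B,E_0,E_1$ and the rules
\[
\begin{array}{lrcl}
\beta_0\colon & B(s,x)&\leftarrow& E_0(s,x,y),\ B(s,y),\\
\beta_1\colon & B(s,x)&\leftarrow& E_1(s,x,y),\ B(y,y),\\
\gamma\colon & E_0(s,x,y)&\leftarrow& E_0(s,x,y),\ E_0(s,x',y'),\\
\delta\colon & B(s,x)&\leftarrow& B(s,x),\ \Bad(z),\\
\varepsilon_j\colon & S_j(x,y)&\leftarrow& E_j(s,x,y)\qquad (j=0,1),\\
\iota_R\colon & R(\bar x)&\leftarrow& R(\bar x)\qquad (R\text{ arbitrary}),\\
\pi_{R,R'}\colon & R(\bar x)&\leftarrow& R(\bar x),\ R'(\bar y)\qquad (R\text{ auxiliary, }R'\text{ arbitrary}).
\end{array}
\]
In the last two lines the variables in $\bar x,\bar y$ are pairwise distinct. Put $\A(T)=\A_{\Sigma_T}$.

Informally, $E_j(s,x,y)$ is an edge from $x$ to $y$ with label $j$, lying in a block that starts at $s$. The rules $\gamma$, $\delta$ and $\pi_{R,R'}$ never derive a new fact. Their purpose is to create factorizations.

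\begin{proposition}\label{prop:wf}
If $T$ is well-founded, then $\Var(\A(T))$ is standard.
\end{proposition}

\begin{proof}
Suppose not. By Theorem \ref{thm:criterion}, the variety contains an infinite rooted flat algebra $\bS$ with finite fibres. Every implication used below is immediate in $\A(T)$, and holds in $\bS$ by Lemma \ref{lem:transfer}.

\emph{Step 1: no auxiliary elements.} Say that $a\in S$ has \emph{sort} $R$ if $\iota_R(a,a)\neq0$. An element has at most one sort, because $\iota_R(x,x)\ne0\to\iota_{R'}(x,x)=0$ for $R\ne R'$. If $\rho(a,b)\ne0$ for a rule $\rho$, then $a$, $b$ and $\rho(a,b)$ have the sorts prescribed by $\rho$.

For $c\ne0$, write $c\rhd a$ if $a\ne c$ and $a$ is an argument in a factorization of $c$. A nonzero value of $\wedge$ or $\iota_R$ equals both arguments, so these operations contribute nothing to $\rhd$. Every nonzero element is reachable from the root along $\rhd$. Hence every nonzero element has a sort, and some sort $R'$ has infinitely many elements.

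If $a$ had an auxiliary sort $R$, then $\pi_{R,R'}(a,b)=a$ for all $b$ of sort $R'$. This is impossible, as $\bS$ has finite fibres. So no element has an auxiliary sort. In particular, $\delta$ is constantly $0$ in $\bS$, and only $\beta_0,\beta_1,\gamma$ contribute to $\rhd$.

\emph{Step 2: an infinite word.} Each element has finitely many $\rhd$-successors. By K\"onig's lemma there is a path $c_0\rhd c_1\rhd\cdots$ of distinct elements. Elements of sort $E_1$ have no successors. Suppose that $c_k$ has sort $E_0$. Then so do all later elements, and the implications
\[
\gamma(x,y)\ne0\to\gamma(x,y)=x,\qquad \gamma(x,y)\ne0\ \&\ \gamma(y,z)\ne0\to\gamma(x,z)=x
\]
give $\gamma(c_k,c_n)=c_k$ for all $n>k$. This is again impossible. So every $c_n$ has sort $B$, and
\[
c_n=\beta_{w_n}(e_n,c_{n+1})\qquad\text{for some }w_n\in\{0,1\}\text{ and }e_n\in S.
\]

\emph{Step 3: the word has infinitely many ones.} Suppose that $w_n=0$ for all $n\ge k$. The implication
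\[
\beta_0(y_k,\beta_0(y_{k+1},\dots\beta_0(y_n,z)\dots))\ne0\ \to\ \gamma(y_k,y_n)=y_k
\]
gives $\gamma(e_k,e_n)=e_k$ for all $n\ge k$. So these $e_n$ take only finitely many values. But $e_n$ determines $c_n$, because
\[
\beta_0(y,z)\ne0\ \&\ \beta_0(y,z')\ne0\ \to\ \beta_0(y,z)=\beta_0(y,z').
\]
This contradicts the distinctness of the $c_n$.

\emph{Step 4: the contradiction.} The distances between consecutive ones in $w$ form an infinite sequence. It is not admissible, since $T$ is well-founded. So the chain $\omega$ labelled by $w$ has a faulty element $z$. By Lemma \ref{lem:checker}, $\Bad(z)$ is derivable from the facts $S_{w_n}(n,n+1)$ with $n<N$, for some $N$.

Turn this derivation into a term $v(y_0,\dots,y_{N-1})$: replace each initial fact $S_{w_n}(n,n+1)$ by $\varepsilon_{w_n}(y_n,y_n)$, and each use of a rule by its operation. Put
\[
u=\beta_{w_0}(y_0,\beta_{w_1}(y_1,\dots\beta_{w_{N-1}}(y_{N-1},y_N)\dots)).
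\]
Consider an assignment in $\A(T)$ with $u\ne0$. Then $y_n=E_{w_n}(s_n,x_n,x_{n+1})$ for $n<N$, with suitable $s_n,x_n\in\{1,2\}$. The map $n\mapsto x_n$ preserves the derivation, so $v=\Bad(x_z)$. Thus $\A(T)$ satisfies $u\ne0\to\delta(u,v)=u$. In $\bS$ we obtain
\[
\delta(c_0,v(e_0,\dots,e_{N-1}))=c_0\ne0,
\]
contrary to Step 1.
\end{proof}

\begin{proposition}\label{prop:ill}
If $T$ is not well-founded, then $\Var(\A(T))$ is strongly non-standard.
\end{proposition}

\begin{proof}
Let $\mathbf m$ be an admissible sequence indexed by a nonempty finite chain or by $\omega+\omega^*$. Let $J(\mathbf m)$ be the ordered sum of finite chains, called \emph{blocks}, whose sizes are the terms of $\mathbf m$. Let $s(p)$ be the first element of the block of $p$. Label a non-last element $p$ by $w_p=0$ if $p+1$ lies in the same block, and by $w_p=1$ otherwise. No element is faulty.

Let $M$ consist of the facts $B(s(p),p)$ and $E_{w_p}(s(p),p,p+1)$, together with all facts derivable in $\Gamma_T$ from the diagram of $J(\mathbf m)$. Then $M$ is closed under $\Sigma_T$. By Lemma \ref{lem:checker}, it contains no $\Bad$-fact. Every rule other than $\delta$ that has an auxiliary premise has an auxiliary conclusion. Hence the auxiliary facts and $0$ form an absorbing subset of $M^\flat$. Collapse it to $0$ and call the quotient $\bS(\mathbf m)$. It belongs to $\Var(\A(T))$ by Lemma \ref{lem:models}.

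The algebra $\bS(\mathbf m)$ has finite fibres. Indeed, apart from those given by $\wedge$ and $\iota_R$, a $B$-fact has at most one factorization and an $E_1$-fact has none. An $E_0$-fact has one for each $E_0$-fact of its block.

Take an infinite admissible sequence $m_0,m_1,\dots$. Its terms are even and tend to infinity. The sequences
\begin{align*}
\mathbf m^\infty&=(m_0,m_1,m_2,\dots;\ \dots,5,3,1),\\
\mathbf m^n&=(m_0,\dots,m_n,\ 2n+1,2n-1,\dots,3,1)
\end{align*}
are admissible. If $p_0$ is the first element of $J(\mathbf m^\infty)$, then all the facts $B(s(p_0+n),p_0+n)$ divide $B(p_0,p_0)$. By Lemma \ref{lem:compact}, $\bS(\mathbf m^\infty)$ admits a compatible Boolean topology and is not residually finite.

It remains to show that this algebra is pseudofinite in the variety. Regard $J(\mathbf m)$ as a linear order with the first elements of blocks marked. Then $\bS(\mathbf m)$ is first-order interpretable in $J(\mathbf m)$, by formulas independent of $\mathbf m$. So it suffices to find, for each $q$, an $n$ such that $J(\mathbf m^\infty)$ and $J(\mathbf m^n)$ are $q$-equivalent, that is, satisfy the same sentences of quantifier rank $q$.

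We use two standard consequences of Ehrenfeucht--Fra\"\i ss\'e games \cite[Chapter 6]{Ros82}. All sufficiently long finite chains are $q$-equivalent to each other and to $\omega+\omega^*$. And ordered sums are $q$-equivalent if their summands can be matched by playing the $q$-round game on the index chains so that matched summands are $q$-equivalent.

Choose $k$ such that all blocks of sizes $m_i$ and $2i+1$ with $i\ge k$ are $q$-equivalent. For $n\ge k$, the chains $J(\mathbf m^\infty)$ and $J(\mathbf m^n)$ have the same first $k$ and the same last $k$ blocks. Their middle parts are sums of $q$-equivalent blocks, indexed by $\omega+\omega^*$ and by a chain of size $2(n+1-k)$, respectively. So any large $n$ works.
\end{proof}

\section{One binary operation}

Let $\A$ be a finite flat algebra with operations $f_1,\dots,f_n$, where the constant $0$ is now treated as a binary operation. Put $m=n+4$. For $i,j\in\mathbb Z_m$ define
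\[
i\circ j=\begin{cases} i+1&\text{if }j=0\text{ or }j=i,\\ 3&\text{if }(i,j)=(3,2),\\ 2&\text{otherwise.}\end{cases}
\]
Let $F_{0,2}(x,y)=y$, let $F_{0,2+d}(x,y)=f_d(x,y)$ for $1\le d\le n$, and let $F_{i,j}(x,y)=x$ for all other pairs. For $\Y\in\Var(\A)$, let $\G(\Y)$ be the groupoid on $Y\times\mathbb Z_m$ with
\[
(a,i)\cdot(b,j)=(F_{i,j}(a,b),\ i\circ j).
\]
We call $i$ the \emph{index} of $(a,i)$.

\begin{lemma}\label{lem:clone}
Let $k\geq 1$ and $g\colon\mathbb Z_m^k\to\mathbb Z_m$. For each $\bar\imath\in\mathbb Z_m^k$ let $t_{\bar\imath}$ be a $k$-ary term of $\A$. Then one groupoid term induces, on every $\G(\Y)$, the operation
\[
((a_1,i_1),\dots,(a_k,i_k))\mapsto(t_{\bar\imath}(\bar a),g(\bar\imath)).
\]
\end{lemma}

\begin{proof}
Let $x=(a,i)$. We have $x\cdot x=(a,i+1)$, so $s^l(x)=(a,i+l)$ is a term operation for each $l\in\mathbb Z_m$. Next, $x\cdot s^{-1}(x)$ equals $(a,3)$ if $i=3$, and $(a,2)$ otherwise. Composing with shifts, we get for each $l$ a term whose index is $1$ if $i=l$, and $0$ otherwise. Further,
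\[
s^{l-2}\bigl(s^{1-l}(x)\cdot y\bigr)=\begin{cases}(a,i)&\text{if $y$ has index }0,\\ (a,l)&\text{if $y$ has index }1.\end{cases}
\]
So we can reset the index of a term to any chosen value, exactly where another term with indices in $\{0,1\}$ has index $1$.

Fix $\bar l\in\mathbb Z_m^k$. Start from the term testing $i_1=l_1$, and reset its index to $0$ wherever some $i_p$ takes a value other than $l_p$. This gives a term testing $\bar\imath=\bar l$. Using these tests, we can replace the index of any term by an arbitrary function of $\bar\imath$, without changing the first coordinate.

The products $(a,0)\cdot(b,2+d)$ now yield every $t(\bar a)$ as a first coordinate. Finally, $(a,0)\cdot(b,j)$ has first coordinate $a$ for $j=0$, and $b$ for $j=2$. This allows definition by cases on $\bar\imath$.
\end{proof}

\begin{proposition}\label{prop:groupoid}
If $\Var(\A)$ is standard, then so is $\Var(\G(\A))$. If $\Var(\A)$ is strongly non-standard, then so is $\Var(\G(\A))$.
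\end{proposition}

\begin{proof}
We begin with the second claim. The construction $\G$ preserves embeddings and surjections, and $\G(\A^I)$ embeds into $\G(\A)^I$ for $I\neq\emptyset$. So it maps $\Var(\A)$ into $\Var(\G(\A))$. Let $\Y$ witness strong non-standardness. Then $\G(\Y)$ is Boolean topological in the product topology. It is pseudofinite in $\Var(\G(\A))$, since $\G(\Y)$ is interpretable in $\Y$ uniformly in $\Y$. By Lemma \ref{lem:clone}, each congruence of $\G(\Y)$ restricts on $Y\times\{0\}$ to a congruence of $\Y$. So $\G(\Y)$ is not residually finite.

Now assume that $\Var(\A)$ is standard, and let $\X\in\Var(\G(\A))_{Bt}$. By Lemma \ref{lem:clone}, $\G(\A)$ has the following term operations, where $x=(a,i)$ and $y=(b,j)$:
\begin{gather*}
\kappa(x)=(a,0),\qquad \hat f_d(x,y)=(f_d(a,b),0),\\
\chi_l(x)=\begin{cases}(0,1)&\text{if }i=l,\\(0,0)&\text{otherwise,}\end{cases}\qquad
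x*y=\begin{cases}(b,0)&\text{if }i=1,\\(0,0)&\text{otherwise.}\end{cases}
\end{gather*}
It also has term operations making $\{0\}\times\{0,1\}$ a Boolean algebra. The identities of $\G(\A)$ show that $Y=\kappa(X)$ with the operations $\hat f_d$ is a member $\Y$ of $\Var(\A)_{Bt}$, and that $D=\chi_1(X)$ is a compact Boolean algebra. Both are therefore profinite. The same identities give the following statements, in which $z,z'\in D$.
\begin{enumerate}
\item For $x\in X$, the elements $\chi_l(x)$ of $D$ are pairwise disjoint and have join $1$. Together with $\kappa(x)$ they determine $x$.
\item The map $y\mapsto z*y$ is an endomorphism of $\Y$, which is constant for $z=0$ and is the identity for $z=1$. The element $(z\vee z')*y$ is the value of a fixed term at $z$, $z*y$ and $z'*y$.
\item If $z\le\chi_i(x)\wedge\chi_j(x')$, then $z\le\chi_{i\circ j}(x\cdot x')$ and
\[
z*\kappa(x\cdot x')=F^{\Y}_{i,j}(z*\kappa(x),\,z*\kappa(x')).
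\]
\end{enumerate}

Let $\alpha$ be an atom of $D$, and let $\varphi$ be a continuous homomorphism of $\Y$ onto a finite algebra $\mathbf Z$. By (1), each $x\in X$ has a unique $l=l_\alpha(x)$ with $\alpha\le\chi_l(x)$. The map $l_\alpha$ has finitely many fibres, all closed, so it is continuous. By (3),
\[
x\mapsto\bigl(\varphi(\alpha*\kappa(x)),\ l_\alpha(x)\bigr)
\]
is a continuous homomorphism $\X\to\G(\mathbf Z)$.

These maps separate points. Indeed, let $x\neq x'$. If $\chi_l(x)\ne\chi_l(x')$ for some $l$, then $l_\alpha(x)\ne l_\alpha(x')$ for some atom $\alpha$. Otherwise $\kappa(x)\ne\kappa(x')$ by (1). The set
\[
\{z\in D\mid z*\kappa(x)=z*\kappa(x')\}
\]
is closed. By (2), it contains $0$, is closed under joins, and omits $1$. Since $1$ is a limit of finite joins of atoms, this set omits an atom $\alpha$. Some $\varphi$ then separates $\alpha*\kappa(x)$ from $\alpha*\kappa(x')$. Hence $\X$ is profinite.
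\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:FO}]
Turn $\G(\A(T))$ into an algebra $\mathbf H(T)$ of type $\sigma$. Interpret one symbol of arity at least two as the product of its first two arguments, and all other symbols as the constant $(0,0)$. This constant is a term operation by Lemma \ref{lem:clone}, so the two algebras are term equivalent. Term equivalence preserves both standardness and strong non-standardness.

If $T$ is well-founded, then $\Var(\mathbf H(T))$ is standard by Propositions \ref{prop:wf} and \ref{prop:groupoid}. Its Boolean core is then axiomatized by identities. If $T$ is not well-founded, then the core is not first-order axiomatizable, by Propositions \ref{prop:ill} and \ref{prop:groupoid} and Fact \ref{fact:strong}. Thus the computable map $i\mapsto\mathbf H(T_i)$ proves both hardness statements. Proposition \ref{prop:upper} supplies the upper bound in Theorem \ref{thm:main}.
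\end{proof}

\section{Universal Horn classes of partial algebras}

Homomorphisms of partial algebras preserve defined values. Embeddings are injective homomorphisms that also reflect definedness. In a product, an operation is defined when it is defined in every coordinate. The universal Horn class generated by a finite partial algebra $\M$ is the class ${\sf ISP}^+(\M)$ of partial algebras embeddable into nonzero powers of $\M$.

A \emph{Boolean topological partial algebra} is a Boolean space with continuous partial operations that have closed domains. The class ${\sf ISP}^+(\M)$ is \emph{standard} if each Boolean topological partial algebra $\X$ with reduct in this class embeds continuously into a nonzero power of the discrete $\M$. A nonempty family of homomorphisms $\X\to\M$ yields an embedding iff it \emph{separates}: any two distinct points have distinct images under some member, and any tuple outside the domain of an operation is sent outside that domain by some member.

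Extend $\Gamma_T$ to $\Gamma'_T$ by a unary predicate $\In$, which occurs in no rule, and by the rules
\begin{gather*}
\Zero(x,y)\leftarrow S_0(x,y),\qquad \Zero(x,y')\leftarrow\Zero(x,y),\ S_0(y,y'),\\
\Bad(z)\leftarrow\Zero(z,y),\ \Zero(y,y).
\end{gather*}
Let $V=\{1,2\}\times\{0,1\}$, and let $\mu(v)$ be the second coordinate of $v\in V$. The universe of $\M(T)$ is the disjoint union of $V$, a two-element chain $O=\{0,1\}$, an extra point $\star$, and the set of facts over $V$ subject to two restrictions:
\[
S_j(v,v')\text{ is included only if }\mu(v)\le\mu(v'),\qquad \In(v)\text{ only if }\mu(v)=1.
\]
The partial operations are:
\begin{itemize}
\item the identity map of $V$;
\item for each predicate $R$, the maps sending an $R$-fact to its entries;
\item the operations of the rules of $\Gamma_T'$;
\item the meet of $O$ and the constant $1\in O$;
\item the map $(\Bad(a),v)\mapsto\mu(a)\wedge\mu(v)\in O$, whose value we write as $g(a,v)$.
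\end{itemize}
No rule has $S_j$ or $\In$ in its conclusion, so the rule operations respect the restrictions.

\begin{proposition}\label{prop:pwf}
If $T$ is well-founded, then ${\sf ISP}^+(\M(T))$ is standard.
\end{proposition}

\begin{proof}
Let $\X$ be Boolean topological, with reduct in ${\sf ISP}^+(\M(T))$. The domains of the operations single out pairwise disjoint closed \emph{sorts}: a set $V_X$ of vertices, a semilattice $O_X$ with top $1$, and a set of $R$-facts for each $R$. An $R$-fact is determined by its entries, so the $R$-facts form a closed subset of a power of $V_X$. The facts of $\X$ are closed under $\Gamma'_T$, and the rule operations act on them in the usual way. All this is inherited from the powers of $\M(T)$. Call a vertex $a$ \emph{bad} if $\Bad(a)\in X$, and \emph{initial} if $\In(a)\in X$. Call the $S_j$-facts \emph{edges}.

Let $G$ be a filter of $O_X$. A \emph{marking for} $G$ is a map $\mu\colon V_X\to\{0,1\}$ that does not decrease along edges, equals $1$ on initial vertices, and satisfies
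\[
g(a,v)\in G\iff\mu(a)=\mu(v)=1\qquad(a\text{ bad},\ v\in V_X).
\]
Given also any $\lambda\colon V_X\to\{1,2\}$, map vertices and facts by $(\lambda,\mu)$, and map $O_X$ by the characteristic function of $G$. This map preserves all operations. If $\lambda,\mu$ are continuous and $G$ is clopen, it is continuous on the union of the sorts. It then extends to a continuous homomorphism $\X\to\M(T)$, with arbitrarily prescribed values, such as $\star$, at finitely many points outside the sorts.

The constant map $1$ is a marking for $G=O_X$. Varying $\lambda$ and the extension, we separate everything except pairs of points of $O_X$. Clopen filters separate those points. So it suffices to find a continuous marking for each clopen filter $G$.

\emph{Case 1: $g(a,a)\in G$ for some bad $a$.} Put $\mu(v)=1$ iff $g(a,v)\in G$. This is a continuous marking, because the following laws hold in $\M(T)$ and hence in $\X$. We have $g(a,v)\le g(a,v')$ for every edge from $v$ to $v'$. We have $g(a,v)=g(a,a)$ for initial $v$. And for bad $a'$,
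\[
g(a,a)\wedge g(a',v)=g(a,a')\wedge g(a,v).
\]

\emph{Case 2: $g(a,a)\notin G$ for all bad $a$.} No path leads from an initial vertex to a bad vertex $a$, for such a path would force $g(a,a)=1$.

On the other hand, every infinite path $v_0,v_1,\dots$ contains a bad vertex. If it has infinitely many $S_1$-edges, this follows from Lemma \ref{lem:checker}, as $T$ is well-founded. Otherwise there is $k$ such that $\Zero(v_n,v_{n'})\in X$ whenever $k\le n<n'$. Let $y$ be a cluster point of the path. Since the $\Zero$-facts form a closed set, we get $\Zero(v_n,y)\in X$ for all $n\ge k$, and then $\Zero(y,y)\in X$. So $v_k$ is bad.

Let $L_0=V_X$. Let $L_{j+1}$ consist of the bad vertices and the vertices having an edge into $L_j$. These sets are closed and decreasing. By compactness, a vertex of $\bigcap_jL_j$ that is not bad has an edge into $\bigcap_j L_j$. By the two preceding paragraphs, $\bigcap_jL_j$ contains no initial vertex. So some $L_n$ contains none.

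Choose a clopen set $U_n$ that contains the initial vertices and is disjoint from $L_n$. Given a clopen $U_j$ disjoint from $L_j$, with $j\ge1$, the targets of the edges starting in $U_j$ form a closed set disjoint from $L_{j-1}$. Enlarge it to a clopen set $U_{j-1}$ disjoint from $L_{j-1}$. Then $U_0=\emptyset$. So $U=\bigcup_jU_j$ is clopen, is closed under following edges, and contains all initial vertices and no bad ones. For bad $a$ we have $g(a,v)\le g(a,a)\notin G$. Hence the characteristic function of $U$ is a continuous marking for $G$.
\end{proof}

\begin{proposition}\label{prop:pill}
If $T$ is not well-founded, then ${\sf ISP}^+(\M(T))$ is not standard.
\end{proposition}

\begin{proof}
Divide $\omega$ into blocks whose sizes form an infinite admissible sequence, and label it as in Proposition \ref{prop:ill}. Let $V_X=\omega\cup\{\infty\}$ be its one-point compactification. Take the following facts:
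\begin{itemize}
\item $\In(0)$ and all facts derivable in $\Gamma_T'$ from the diagram of $\omega$;
\item $R(\infty,\dots,\infty)$ for every predicate $R\neq\In$;
\item $\Step(z,\infty,\infty)$ for $z\in\omega$.
\end{itemize}

This set is topologically closed. Indeed, the first entry of a derivable fact is its least entry. Apart from $\Step$-facts, only finitely many derivable facts have a given first entry, because the blocks are finite and the machine always stops.

The set is also closed under the rules. The two premises of a rule always share a variable. The only facts that mix finite and infinite entries are the facts $\Step(z,\infty,\infty)$. Such a fact matches no $C_q$-fact, and with an edge it yields only itself.

There is no faulty element and no fact $\Zero(y,y)$ with $y$ finite. So $\infty$ is the only bad vertex. Let $\X$ be the topological sum of $V_X$, these sets of facts, and $O_X=\{0,1\}$. Equip it with the evident operations, putting $g(\infty,v)=0$ for all $v$. This is a Boolean topological partial algebra.

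The constant map $1$ is a marking for $O_X$, and the characteristic function of $\omega$ is a marking for $\{1\}$. As in the previous proof, the resulting homomorphisms separate. So the reduct of $\X$ lies in ${\sf ISP}^+(\M(T))$.

However, every homomorphism $h\colon\X\to\M(T)$ has $\mu(h(n))=1$ for all $n\in\omega$. If $h$ is continuous, then $\mu(h(\infty))=1$, and so $h(g(\infty,\infty))=1$. Thus no continuous homomorphism separates the two points of $O_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partial}]
By Propositions \ref{prop:pwf} and \ref{prop:pill}, the computable map $i\mapsto\M(T_i)$ is the required reduction.
\end{proof}

\end{document}
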